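\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Act}{\mathscr{K}}
\newcommand{\Usm}{\Xi_{\mathsf{sm}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eom}{\mathcal{M}_{\mathscr{A}}}
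\newcommand{\Sobl}{\mathscr{W}_{\mathrm{loc}}}
\newcommand{\transp}{^{\mathsf{T}}}
\newcommand{\df}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the risk-sensitive variational formula]
{A short proof of the variational formula for the risk-sensitive reward
of controlled diffusions on $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Risk-sensitive control, generalized principal eigenvalue,
occupation measures, minimax}
\subjclass[2020]{93E20, 60J60, 35P15, 35B50}

\begin{document}

\begin{abstract}
Arapostathis, Biswas, Borkar and Suresh Kumar showed that, for a near-monotone
reward, the optimal risk-sensitive growth rate of a controlled diffusion is both
a generalized principal eigenvalue and the value of a linear program over
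occupation measures. We give a short proof that uses no ergodic theory, no change
of measure and no global gradient estimate. It rests on one barrier function, a
concave truncation, and separation of convex sets in finite dimensions.
The proof also removes the additional hypotheses under which the unconstrained
and minimax forms of the formula were known.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the largest exponential growth rate of a multiplicative
reward that can be achieved by controlling the drift of a diffusion on $\Rd$.
Without control, such rates are principal eigenvalues, and Donsker and Varadhan
\cite{DV} expressed them as maxima over probability measures. Anantharam and
Borkar \cite{AnB} found a controlled formula for Markov chains on a compact space.
The formula for diffusions on $\Rd$ is the main theorem of Arapostathis, Biswas,
Borkar and Suresh Kumar \cite{ABBK}. It is reviewed in \cite{ArB,BB}, and we know
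of no proof other than the original one. Our aim is to give a simpler proof.

The argument of \cite{ABBK} is built on the diffusion obtained by twisting the
drift with the principal eigenfunction $\Phi_*$. One shows that $\Phi_*$ decays,
deduces that the twisted diffusion is exponentially ergodic, and uses stochastic
representations based on \cite{ABS} to identify the eigenvalue. The invariant law
of this diffusion gives the optimal measure. Other measures are tested against a
convex truncation of $\log\Phi_*$, which leaves an error term of the wrong sign.
The formula is therefore first obtained under an entropy constraint. Removing the
constraint takes further hypotheses, a gradient estimate, a sharper decay estimate
and an analysis of the growth of the error.

We work instead with $\Phi_*\pm\eps w$, where $w(x)=(1+\abs{x}^2)^\theta$ and
$\theta>0$ is small. There are two main steps.
First, $\Phi_*+\eps w$ tends to infinity, so a \emph{concave} truncation makes it
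constant outside a compact set. If we truncate before taking the logarithm, the
truncation errors have the right sign and need no estimate (Lemma~\ref{L-test}).
Second, the optimal measure comes directly from the definition of the eigenvalue
by separation. Tightness is not needed, because renormalizing a measure that has
lost mass only improves it (Lemma~\ref{L-dual}).
The same function $w$ gives the simplicity of the eigenvalue.

Several ingredients have earlier sources. The formulation, the completion of the
square \eqref{E-square}, and the plan of truncating and applying Fatou's lemma
are from \cite{ABBK}. So are the approximation by Neumann and Dirichlet problems
and, up to a small change, Lemma~\ref{L-upper}. The barrier arguments of
Section~\ref{S2} follow the approach of Berestycki and Rossi \cite{BR}, who proved
that the principal eigenfunction of a linear operator is bounded and unique under
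the same condition at infinity; see \cite{BRo} for convex operators.
Concave truncations of coercive solutions appear in \cite[Lemma~2.2]{ABC}, where
the error is controlled by a gradient estimate. The construction of measures by
convex duality goes back to \cite{DV}. It is developed for Hamilton--Jacobi
equations by Ishii, Mitake and Tran \cite{IMT} on the torus, and by Ishii and
Siconolfi \cite{IS} for first order equations on $\Rd$, where subsolutions that
are constant at infinity play a similar role. From the literature we use only the
standard facts listed at the start of Section~\ref{S2}, and no result of
\cite{ABBK}.

\subsection{Summary of the results}\label{S1.1}

Consider the controlled diffusion
\begin{equation}\label{E-sde}
\D X_t = b(X_t,\xi_t)\,\D t+\sigma(X_t)\,\D W_t,\qquad X_0=x\in\Rd,
\end{equation}
where $W$ is a standard Wiener process in $\Rd$. The set $\Xi$ of admissible
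controls consists of the jointly measurable, non-anticipative processes with
values in a compact metrizable space $\Act$. For a reward
$c\colon\Rd\times\Act\to\RR$, let
\[
J^x_\xi\df\liminf_{T\to\infty}\frac1T
\log\Exp^x_\xi\Bigl[\E^{\int_0^T c(X_t,\xi_t)\,\D t}\Bigr],\qquad
J^x_*\df\sup_{\xi\in\Xi}J^x_\xi,\qquad J_*\df\sup_{x\in\Rd}J^x_*.
\]
With $a\df\sigma\sigma\transp$, define
\[
\Lg_\xi f\df\tfrac12\trace(a\nabla^2f)+\langle b(\cdot,\xi),\nabla f\rangle,
\qquad
\cG f\df\max_{\xi\in\Act}\,\bigl[\Lg_\xi f+c(\cdot,\xi)f\bigr].
\]
The generalized principal eigenvalue of $\cG$ is
\begin{equation}\label{E-lambda}
\lambda_*\df\inf\bigl\{\lambda\in\RR:\ \cG\phi\le\lambda\phi
\text{ a.e.\ for some positive }\phi\in\Sobl^{2,d}(\Rd)\bigr\}.
\end{equation}
Under Assumption~\ref{A} below it is simple (Theorem~\ref{T-eigen}). We write
$\Phi_*$ for the positive eigenfunction with $\Phi_*(0)=1$, and set
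$\varphi_*\df\log\Phi_*$ and $\cH\df\frac12\abs{\sigma\transp\nabla\varphi_*}^2$.

For $z=(x,\xi,y)\in\cZ\df\Rd\times\Act\times\Rd$, $g\in\Cc^2(\Rd)$ and a
probability measure $\mu\in\cP(\cZ)$, let
\begin{gather*}
\sA g(z)\df\Lg_\xi g(x)+\langle a(x)y,\nabla g(x)\rangle,\qquad
L(z)\df c(x,\xi)-\tfrac12\abs{\sigma\transp(x)y}^2,\\
F(g,\mu)\df\int_\cZ(\sA g+L)\,\D\mu .
\end{gather*}
The set $\eom$ of infinitesimal ergodic occupation measures consists of those
$\mu\in\cP(\cZ)$ for which $\int\sA g\,\D\mu=0$ for all $g\in\Cc^2_c(\Rd)$. Let
\[
\cP_*(\cZ)\df\Bigl\{\mu\in\cP(\cZ):\int\cH\,\D\mu<\infty\Bigr\},\qquad
\cP_\circ(\cZ)\df\Bigl\{\mu\in\cP(\cZ):\int L\,\D\mu>-\infty\Bigr\}.
\]
The main theorem of \cite{ABBK} states that $\lambda_*$ is simple and that
\begin{equation}\label{E-main}
J_*=\lambda_*=\max_{\mu\in\eom\cap\cP_*(\cZ)}\int L\,\D\mu
=\sup_{\mu\in\cP_*(\cZ)}\,\inf_{g\in\Cc^2_c(\Rd)}F(g,\mu).
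\end{equation}
Under further hypotheses, such as boundedness and uniform ellipticity of $a$
together with a growth condition on $b$, $c$ or $\cH$, it is also shown there that
$\eom\cap\cP_\circ(\cZ)\subset\cP_*(\cZ)$, so that $\cP_*(\cZ)$ may be replaced by
$\cP(\cZ)$ in \eqref{E-main}, and that
\begin{equation}\label{E-minimax}
\lambda_*=\inf_{g\in\cX}\,\sup_{\mu\in\cP(\cZ)}F(g,\mu)
=\sup_{\mu\in\cP(\cZ)}\,\inf_{g\in\cX}F(g,\mu)
\end{equation}
when $\cX$ is $\Cc^2_c(\Rd)$ or the class of $\Cc^2$ functions whose derivatives
grow at most polynomially.

We prove all these statements under Assumption~\ref{A} alone.
Theorem~\ref{T-value} gives $J_*=\lambda_*$ and characterizes the optimal
stationary Markov controls. Theorem~\ref{T-var} gives the rest of \eqref{E-main}
and the inclusion. Theorem~\ref{T-minimax} gives \eqref{E-minimax} for every
class $\cX$ between $\Cc^2_c(\Rd)$ and $\Cc^2(\Rd)$. We do not treat the separate
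results of \cite{ABBK} on bounded domains and on cost minimization.

\subsection{Notation}

We write $B_r$ for the open ball of radius $r$ about the origin, $\Cc^2_c$ for
the compactly supported $\Cc^2$ functions, and $\Sobl^{2,p}$ for the local Sobolev
spaces. The set $\Usm$ of stationary Markov controls consists of the Borel maps
$v\colon\Rd\to\Act$. For $v\in\Usm$ we put $c_v(x)\df c(x,v(x))$ and
$\Lg_vf(x)\df\Lg_{v(x)}f(x)$. We call $v$ a \emph{selector} for $f\in\Cc^2(\Rd)$
if $(\Lg_v+c_v)f=\cG f$ a.e. Selectors exist by the measurable selection theorem.

\section{The reward problem on \texorpdfstring{$\Rd$}{Rd}}\label{S2}

The following hypotheses are in force throughout. They are those of
\cite[Assumption~3.1]{ABBK}, except that $\abs{c}$ need not have polynomial growth.

\begin{assumption}\label{A}\leavevmode
\begin{enumerate}
\item[(i)] The coefficients $b$ and $\sigma$ are continuous, and locally Lipschitz
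in $x$ uniformly in $\xi$. The matrix $a(x)$ is positive definite for each $x$,
and $\abs{b(x,\xi)}^2+\trace a(x)\le C_0(1+\abs{x}^2)$ for a constant $C_0$.
\item[(ii)] The reward $c$ is continuous, bounded above, and locally Lipschitz in
$x$ uniformly in $\xi$.
\item[(iii)] The principal Neumann eigenvalues $\rho_n$ of $\cG$ on $B_n$ satisfy
\[
\rho_*\df\limsup_{n\to\infty}\rho_n\;>\;
c_\infty\df\lim_{r\to\infty}\,\sup_{B_r^c\times\Act}c .
\]
\end{enumerate}
\end{assumption}

Here $\rho_n$ is the number for which the problem
\[
\cG V_n=\rho_nV_n\ \text{ in }B_n,\qquad
\langle\nabla V_n(x),x\rangle=0\ \text{ on }\partial B_n,\qquad V_n(0)=1,
\]
has a positive solution $V_n\in\Cc^2(B_n)\cap\Cc^{0,1}(\bar B_n)$; see \cite{Pat}.
Condition (iii) is equivalent to $\lambda_*>c_\infty$ by Remark~\ref{R-equiv}.

The operator $\cG$ is subadditive and positively homogeneous. If $f_1$ and $f_2$
are positive and $\Cc^2$ near $x$, the second derivative test shows that
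\begin{equation}\label{E-touch}
\frac{f_1}{f_2}\text{ has a local maximum at }x
\quad\Longrightarrow\quad
\frac{\cG f_1(x)}{f_1(x)}\le\frac{\cG f_2(x)}{f_2(x)}.
\end{equation}
We also use four standard facts, which require only (i) and (ii). In them,
$v\in\Usm$ is arbitrary.

\begin{enumerate}
\item[(F1)] \emph{Maximum principles} \cite[Theorems~9.1 and~9.6]{GT}.
Let $u\in\Sobl^{2,d}(U)$ satisfy $(\Lg_v+c_v-\lambda)u\le0$ a.e.\ in an open set
$U$. If $U$ is bounded, $c_v\le\lambda$ in $U$, $u\in\Cc(\bar U)$ and $u\ge0$ on
$\partial U$, then $u\ge0$. If $U$ is connected and $u\ge0$ vanishes at a point of
$U$, then $u\equiv0$, whatever the sign of $c_v-\lambda$.

\item[(F2)] \emph{Compactness.} Let $u_n\in\Cc^2(B_n)$ be positive solutions of
$\cG u_n=\lambda_nu_n$ with $u_n(0)=1$, and let $\lambda_n\to\lambda\in\RR$ along
a subsequence. Then a further subsequence of $u_n$ converges locally uniformly to
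a positive solution $u\in\Cc^2(\Rd)$ of $\cG u=\lambda u$. The same holds for
$\Lg_v+c_v$, with $\bigcap_{p<\infty}\Sobl^{2,p}$ in place of $\Cc^2$. This is the
usual consequence of Harnack's inequality and the interior $L^p$ and Schauder
estimates \cite[Theorems~8.20, 9.11 and~6.2]{GT}.

\item[(F3)] \emph{Dirichlet eigenpairs} \cite{BNV}. There are $\lambda_n\in\RR$
and $\Psi_n\in\Cc(\bar B_n)\cap\bigcap_{p<\infty}\Sobl^{2,p}(B_n)$, positive in
$B_n$ and zero on $\partial B_n$, with $(\Lg_v+c_v)\Psi_n=\lambda_n\Psi_n$ and
$\Psi_n(0)=1$. They satisfy $\lambda_n\le\lambda_{n+1}\le\sup c$.

\item[(F4)] \emph{It\^o's formula} \cite[Chapter~2]{ABG}, \cite[\S2.10]{Kry}.
Equation \eqref{E-sde} has a unique strong solution for all time under each
control in $\Xi$ or $\Usm$. The solution spends zero time in Lebesgue null sets,
and It\^o's formula holds for functions in $\bigcap_{p<\infty}\Sobl^{2,p}(\Rd)$.
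\end{enumerate}

We now fix the barrier. For $w(x)\df(1+\abs{x}^2)^\theta$ we have
\[
\frac{\Lg_\xi w}{w}=\theta\,\frac{\trace a+2\langle b,x\rangle}{1+\abs{x}^2}
+2\theta(\theta-1)\frac{\langle ax,x\rangle}{(1+\abs{x}^2)^2}.
\]
By (i), this is bounded and tends to $0$ uniformly in $(x,\xi)$ as $\theta\to0$.
Choose $\beta\in(c_\infty,\rho_*)$, then an open ball $\sB$ with
$\sup_{\sB^c\times\Act}c<\beta$, and then $\theta>0$ so small that
\begin{equation}\label{E-barrier}
c\le\beta\quad\text{and}\quad\cG w\le\beta w\qquad\text{outside }\sB.
\end{equation}
We keep $\beta$, $\sB$ and $w$ for the rest of the paper. Note that $w(x)\to\infty$
as $\abs{x}\to\infty$.

\begin{lemma}\label{L-comp}
Let $P=\Lg_v+c_v-\lambda$, with $v\in\Usm$ and $\lambda\ge\beta$. Suppose that
$\phi,\Psi\in\Sobl^{2,d}(\Rd)$ are positive, $\Psi$ is bounded, and
$P\phi\le0\le P\Psi$ a.e. Then $\phi$ is a constant multiple of $\Psi$.
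\end{lemma}

\begin{proof}
Scale $\phi$ so that $\min_{\bar\sB}(\phi-\Psi)=0$. For $\eps>0$, the function
$u=\phi-\Psi+\eps w$ satisfies $Pu\le0$ outside $\sB$. It is nonnegative on
$\partial\sB$, and on $\partial B_r$ for all large $r$. By (F1), $u\ge0$ outside
$\sB$. Letting $\eps\to0$ gives $\phi-\Psi\ge0$ on $\Rd$. Since $\phi-\Psi$
vanishes at a point, it vanishes identically by (F1).
\end{proof}

\subsection{The Bellman equation}

\begin{theorem}\label{T-eigen}
We have $\lambda_*=\rho_*\in(\beta,\infty)$. There is a bounded positive
$\Phi_*\in\Cc^2(\Rd)$ with $\cG\Phi_*=\lambda_*\Phi_*$ and $\Phi_*(0)=1$.
Every positive $\phi\in\Sobl^{2,d}(\Rd)$ with $\cG\phi\le\lambda_*\phi$ a.e.\ is a
constant multiple of $\Phi_*$.
\end{theorem}

\begin{proof}
Let $f=1+\eps w$ with $\eps>0$, and let $\hat x$ maximize $V_n/f$ over $\bar B_n$.
On $\partial B_n$ the outward normal derivative of $f$ is positive and that of
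$V_n$ is zero. So $\hat x$ is an interior point, and \eqref{E-touch} gives
\[
\rho_n\le\frac{\cG f(\hat x)}{f(\hat x)}.
\]
(If the Neumann condition is read in the viscosity sense, this inequality holds by
the definition of a subsolution.) As $\cG f/f$ is bounded above, $\rho_*$ is finite.
By \eqref{E-barrier}, $\cG f\le\beta f$ outside $\sB$. Hence, if $\rho_n>\beta$ and
$\bar\sB\subset B_n$, then $\hat x\in\sB$, and so
$V_n\le(1+\eps w)\max_{\bar\sB}V_n$. Letting $\eps\to0$ gives
$V_n\le\max_{\bar\sB}V_n$. Applying (F2) along a subsequence with
$\rho_n\to\rho_*$, we obtain a bounded positive solution of
$\cG\Phi_*=\rho_*\Phi_*$ with $\Phi_*(0)=1$. In particular, $\lambda_*\le\rho_*$.

Now let $\phi\in\Sobl^{2,d}(\Rd)$ be positive, with $\cG\phi\le\lambda\phi$ a.e.\
for some $\lambda\le\rho_*$. Take a selector $v$ for $\Phi_*$, and put
$P=\Lg_v+c_v-\rho_*$. Then $P\phi\le0=P\Phi_*$. By Lemma~\ref{L-comp}, $\phi$ is a
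multiple of $\Phi_*$, which forces $\lambda=\rho_*$. This proves both
$\lambda_*=\rho_*$ and the last assertion.
\end{proof}

\begin{remark}\label{R-equiv}
Conditions (i) and (ii) alone imply $\liminf_n\rho_n\ge\lambda_*$. To see this, let
$\psi=(1-\abs{x}^2)^2$. Since $\cG\psi=4\langle ax,x\rangle>0$ on $\partial B_1$,
the ratio $\cG\psi/\psi$ is bounded below in $B_1$. Applying \eqref{E-touch} at a
maximum of $\psi/V_n$ in $B_1$, for $n\ge2$, shows that $\{\rho_n\}$ is bounded
below. Its finite limit points are at least $\lambda_*$, by (F2) and
\eqref{E-lambda}. Together with Theorem~\ref{T-eigen}, this shows that (iii) is
equivalent to $\lambda_*>c_\infty$. It also shows that under (iii) we have
$\rho_n\to\lambda_*$, and $V_n\to\Phi_*$ locally uniformly, along the full sequence.
\end{remark}

\subsection{The risk-sensitive value}

Positive supersolutions bound the reward from above.

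\begin{lemma}\label{L-upper}
Let $\lambda\ge\beta$, and let $\Psi\in\bigcap_{p<\infty}\Sobl^{2,p}(\Rd)$ be
positive. If $\cG\Psi\le\lambda\Psi$ a.e., then $J^x_*\le\lambda$ for all $x$.
If $v\in\Usm$ and $(\Lg_v+c_v)\Psi\le\lambda\Psi$ a.e., then $J^x_v\le\lambda$ for
all $x$.
\end{lemma}

\begin{proof}
Since $c\le\lambda$ outside $\sB$, there is $N\ge0$ with $c-\lambda\le N\Psi$
everywhere. So $\Psi+\eps$ satisfies the same inequality as $\Psi$, with
$\lambda+N\eps$ in place of $\lambda$. Let $\xi$ be any admissible control in the
first case, and $\xi_t=v(X_t)$ in the second. By (F4), the process
$\E^{\int_0^t[c(X_s,\xi_s)-\lambda-N\eps]\,\D s}\,(\Psi(X_t)+\eps)$
is a positive local supermartingale, hence a supermartingale. Thus
\[
\eps\,\Exp^x_\xi\Bigl[\E^{\int_0^Tc(X_t,\xi_t)\,\D t}\Bigr]
\le(\Psi(x)+\eps)\,\E^{(\lambda+N\eps)T},
\]
and $J^x_\xi\le\lambda+N\eps$ for every $\eps>0$.
\end{proof}

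\begin{theorem}\label{T-value}
For every $x\in\Rd$ we have $J^x_*=\lambda_*$. A control $v\in\Usm$ satisfies
$J^x_v=\lambda_*$ if and only if it is a selector for $\Phi_*$.
\end{theorem}

\begin{proof}
Lemma~\ref{L-upper} with $\Psi=\Phi_*$ gives $J^x_*\le\lambda_*$. If $v$ is a
selector for $\Phi_*$, then
$\E^{\int_0^t[c_v(X_s)-\lambda_*]\,\D s}\,\Phi_*(X_t)$ is a local martingale under
$v$. It is bounded on bounded time intervals, so it is a martingale, and
\[
\Phi_*(x)\,\E^{\lambda_*T}\le
(\sup\Phi_*)\,\Exp^x_v\Bigl[\E^{\int_0^Tc_v(X_t)\,\D t}\Bigr].
\]
Hence $J^x_v=J^x_*=\lambda_*$.

Conversely, suppose that $J^x_v=\lambda_*$. Take $(\Psi_n,\lambda_n)$ from (F3).
By (F2), a subsequence converges to a pair $(\Psi,\lambda)$ with $\Psi>0$ and
$(\Lg_v+c_v)\Psi=\lambda\Psi$. Lemma~\ref{L-upper} gives
$\lambda_*\le\max\{\lambda,\beta\}$, so $\lambda\ge\lambda_*>\beta$.
For large $n$, (F1) on $B_n\setminus\bar\sB$ then gives
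$\Psi_n\le\max_{\bar\sB}\Psi_n$, so $\Psi$ is bounded. With $P=\Lg_v+c_v-\lambda_*$
we have $P\Phi_*\le0\le P\Psi$. By Lemma~\ref{L-comp}, $\Phi_*$ is a multiple of
$\Psi$. Therefore $P\Phi_*=0$ a.e., that is, $v$ is a selector for $\Phi_*$.
\end{proof}

\section{The variational formula on \texorpdfstring{$\Rd$}{Rd}}\label{S3}

We begin with three elementary observations. Completing the square gives, for
$g\in\Cc^2(\Rd)$,
\begin{equation}\label{E-square}
\sA g+L=\E^{-g}(\Lg_\xi+c)\E^{g}-\tfrac12\abs{\sigma\transp(y-\nabla g)}^2,
\qquad\text{so}\quad
\max_{\xi,y}\,(\sA g+L)=\E^{-g}\,\cG\E^{g}.
\end{equation}

Next, if $g\in\Cc^2_c(\Rd)$, then $\abs{\sA g}\le C_g(1+\abs{\sigma\transp y})$ for
some constant $C_g$. So $\sA g+L$ is bounded above, and $\sA g$ is integrable under
every $\mu\in\cP_\circ(\cZ)$. Replacing $g$ by its real multiples when
$\mu\in\cP_\circ(\cZ)$, and taking $g=0$ otherwise, we obtain
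\begin{equation}\label{E-inf}
\inf_{g\in\Cc^2_c(\Rd)}F(g,\mu)=
\begin{cases}\int L\,\D\mu&\text{if }\mu\in\eom,\\
-\infty&\text{otherwise.}\end{cases}
\end{equation}

Finally, by \eqref{E-barrier} there is $M>0$ with
$(\cG-\lambda_*)w\le M\Phi_*\Ind_\sB$. Since $\cG$ is subadditive, for $\eps>0$
we have
\begin{equation}\label{E-pm}
(\cG-\lambda_*)(\Phi_*+\eps w)\le M\eps\,\Phi_*\Ind_\sB,\qquad
(\cG-\lambda_*)(\Phi_*-\eps w)\ge-M\eps\,\Phi_*\Ind_\sB.
\end{equation}

The first lemma supplies the test functions.

\begin{lemma}\label{L-test}
For all small $\eps>0$ there are $g_\eps\in\Cc^2_c(\Rd)$ such that
$\sA g_\eps+L\le\lambda_*+M\eps$ on $\cZ$, and $\sA g_\eps\to\sA\varphi_*$
pointwise as $\eps\to0$.
\end{lemma}

\begin{proof}
Choose a concave $\chi\in\Cc^2([0,\infty))$ that equals the identity on
$[0,1/\eps]$ and is constant on $[2/\eps,\infty)$. Then $\chi'\ge0$ and
$\chi(s)\ge s\chi'(s)$. Put
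\[
u\df\Phi_*+\eps w,\qquad f\df\chi(u),\qquad g_\eps\df\log f-\log\chi(2/\eps).
\]
Since $u$ tends to infinity, $g_\eps$ has compact support. On any given ball,
$f=\Phi_*+\eps w$ once $\eps$ is small. This gives $\sA g_\eps\to\sA\varphi_*$.
By \eqref{E-pm}, it also gives $\cG f\le(\lambda_*+M\eps)f$ on $\sB$ for small
$\eps$. Outside $\sB$ we have, for every $\xi\in\Act$,
\[
(\Lg_\xi+c-\lambda_*)f=\chi'(u)\,(\Lg_\xi+c-\lambda_*)u
+\tfrac12\chi''(u)\abs{\sigma\transp\nabla u}^2
+(c-\lambda_*)\bigl(\chi(u)-u\chi'(u)\bigr).
\]
The three terms are nonpositive by \eqref{E-pm}, concavity and \eqref{E-barrier},
respectively. Thus $\cG f\le(\lambda_*+M\eps)f$ on $\Rd$, and \eqref{E-square}
completes the proof.
\end{proof}

The second lemma supplies the measures.

\begin{lemma}\label{L-dual}
Let $Q\subset\Rd$ be closed, let $\cZ_Q\df Q\times\Act\times\Rd$, and let
$\lambda>\beta$. Suppose that
\begin{equation}\label{E-hyp}
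\sup_{\cZ_Q}\,(\sA g+L)\ge\lambda\qquad\text{for all }g\in\Cc^2_c(\Rd).
\end{equation}
Then there is $\mu\in\eom$ with $\mu(\cZ_Q)=1$ and $\int L\,\D\mu\ge\lambda$.
\end{lemma}

\begin{proof}
For $g\in\Cc^2_c(\Rd)$, put $h_g\df\sA g+L-\beta$. This continuous function is
nonpositive when $x\notin\bar\sB\cup\supp g$, by \eqref{E-barrier}. For $x$ in the
compact set $\bar\sB\cup\supp g$, it tends uniformly to $-\infty$ as
$\abs{y}\to\infty$. So its positive part has compact support. Hence
$\nu\mapsto\int h_g\,\D\nu$ is upper semicontinuous on the set $S$ of
sub-probability measures on $\cZ_Q$ with the vague topology. As $S$ is compact,
so are the sets
\[
S(g,t)\df\Bigl\{\nu\in S:\int h_g\,\D\nu\ge t\Bigr\},\qquad
g\in\Cc^2_c(\Rd),\quad t<\lambda-\beta.
\]

We claim that any finitely many of them intersect. It suffices to consider
$g_1,\dots,g_k$ and a single $t<\lambda-\beta$. Suppose that the convex hull of
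$\{(h_{g_1}(z),\dots,h_{g_k}(z)):z\in\cZ_Q\}$ does not meet $(t,\infty)^k$.
Separating these two convex sets in $\RR^k$ gives weights $p_i\ge0$ with
$\sum p_i=1$ and $\sum p_ih_{g_i}\le t$ on $\cZ_Q$. This contradicts \eqref{E-hyp}
for $g=\sum p_ig_i$. So some convex combination of Dirac masses lies in every
$S(g_i,t)$, which proves the claim.

By compactness, there is $\nu\in S$ with $\int h_g\,\D\nu\ge\lambda-\beta>0$ for
all $g\in\Cc^2_c(\Rd)$. Its mass $m$ therefore lies in $(0,1]$, and the probability
measure $\mu\df\nu/m$ satisfies
\[
F(g,\mu)\ge\beta+\frac{\lambda-\beta}{m}\ge\lambda
\qquad\text{for all }g\in\Cc^2_c(\Rd).
\]
The conclusion follows from \eqref{E-inf}.
\end{proof}

We can now prove the formula. By \eqref{E-square} and
$\cG\Phi_*=\lambda_*\Phi_*$, we have
\begin{equation}\label{E-D}
D\df\lambda_*-\sA\varphi_*-L
=\frac{\cG\Phi_*-(\Lg_\xi+c)\Phi_*}{\Phi_*}
+\tfrac12\abs{\sigma\transp(y-\nabla\varphi_*)}^2,
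\end{equation}
and both terms on the right are nonnegative on $\cZ$.

\begin{theorem}\label{T-var}
We have $\eom\cap\cP_\circ(\cZ)\subset\cP_*(\cZ)$, and
\begin{equation}\label{E-var}
J_*=\lambda_*=\max_{\mu\in\eom}\int L\,\D\mu
=\max_{\mu\in\cP(\cZ)}\,\inf_{g\in\Cc^2_c(\Rd)}F(g,\mu).
\end{equation}
Every maximizer belongs to $\cP_*(\cZ)$, so \eqref{E-main} holds. Under every
maximizer, almost surely $y=\nabla\varphi_*(x)$ and $\xi$ attains the maximum in
$\cG\Phi_*(x)$.
\end{theorem}

\begin{proof}
Let $\mu\in\eom\cap\cP_\circ(\cZ)$. By Lemma~\ref{L-test}, the functions
$\lambda_*+M\eps-\sA g_\eps-L$ are nonnegative and converge pointwise to $D$.
Since $\int\sA g_\eps\,\D\mu=0$, Fatou's lemma gives
\begin{equation}\label{E-gap}
0\le\int D\,\D\mu\le\lambda_*-\int L\,\D\mu .
\end{equation}
Thus $\int L\,\D\mu\le\lambda_*$, a bound which is trivial for
$\mu\notin\cP_\circ(\cZ)$. Moreover $\mu\in\cP_*(\cZ)$, because
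\[
\cH\le\abs{\sigma\transp(y-\nabla\varphi_*)}^2+\abs{\sigma\transp y}^2
\le2D+2(\sup c-L).
\]

By \eqref{E-square} and the definition \eqref{E-lambda} of $\lambda_*$, condition
\eqref{E-hyp} holds with $Q=\Rd$ and $\lambda=\lambda_*$. So Lemma~\ref{L-dual}
gives $\mu\in\eom$ with $\int L\,\D\mu\ge\lambda_*$. This proves the second equality
in \eqref{E-var}. The first is Theorem~\ref{T-value}, and the third is
\eqref{E-inf}. Every maximizer lies in $\eom\cap\cP_\circ(\cZ)$, hence in
$\cP_*(\cZ)$, and satisfies $\int D\,\D\mu=0$ by \eqref{E-gap}. The last assertion
now follows from \eqref{E-D}.
\end{proof}

It remains to exchange the infimum and the supremum, and to enlarge the class of
test functions. If $g$ does not have compact support, the integral $F(g,\mu)$ may
be undefined. We then give it any value in $[-\infty,\infty]$, as the choice plays
no role in the proof.

\begin{theorem}\label{T-minimax}
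The identities \eqref{E-minimax} hold whenever
$\Cc^2_c(\Rd)\subset\cX\subset\Cc^2(\Rd)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L-test},
\[
\sup_{\mu\in\cP(\cZ)}\,\inf_{g\in\cX}F(g,\mu)
\le\inf_{g\in\cX}\,\sup_{\mu\in\cP(\cZ)}F(g,\mu)\le\lambda_*.
\]
To bound the left side from below, let $u\df\Phi_*-\eps w$. Take $\eps>0$ so small
that $u\ge\Phi_*/2$ on $\sB$ and $\lambda\df\lambda_*-2M\eps>\beta$.
The set $Q\df\{u\ge0\}$ is compact because $\Phi_*$ is bounded, and
$\cG u\ge\lambda u$ on $Q$ by \eqref{E-pm}. For $g\in\Cc^2_c(\Rd)$, the function
$u\E^{-g}$ attains a positive maximum over $\Rd$ at a point of $Q$. At that point
$\E^{-g}\cG\E^g\ge\lambda$, by \eqref{E-touch}. So \eqref{E-hyp} holds by
\eqref{E-square}, and Lemma~\ref{L-dual} gives $\mu\in\eom$ with $\mu(\cZ_Q)=1$ and
$\int L\,\D\mu\ge\lambda$. Every $g\in\Cc^2(\Rd)$ agrees near $Q$ with a function in
$\Cc^2_c(\Rd)$. Hence
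\[
F(g,\mu)=\int L\,\D\mu\ge\lambda_*-2M\eps\qquad\text{for all }g\in\cX.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
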